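# A short proof of the structural stability of smooth transonic steady states for semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Mei and Zhang proved that smooth transonic steady states of the one-dimensional Euler–Poisson model with constant supersonic doping depend Lipschitz continuously, in $C^1\times C^2$, on the doping and the data. We give a short proof that uses only one-variable calculus and Gronwall's inequality. A dilation about the sonic density reduces the singular part of the problem to one scalar comparison. The proof needs no regularity theory at the sonic point. It treats all relaxation times, and both the initial and the boundary value problem, at once.

## 1. Introduction

Fix a current $J>0$. The steady isothermal hydrodynamic model for semiconductors is

$$
\Big(n+\frac{J^2}{n}\Big)'=nE-\alpha J,\qquad E'=n-b. \tag{1}
$$

Here $n>0$ is the density, $E$ is the electric field, and $\alpha=1/\tau\ge0$ is the inverse relaxation time. The doping $b$ is a constant with $0<b<J$.

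A *transonic solution* on $[0,\ell]$ is a solution $(n,E)\in C^1\times C^2$ of (1) with a *sonic point* $x_0\in(0,\ell)$ such that $n<J$ on $[0,x_0)$ and $n>J$ on $(x_0,\ell]$. The coefficient of $n'$ in (1) vanishes at $x_0$, so the usual continuous dependence theorem does not apply.

### Known results

Phase-plane studies of transonic Euler–Poisson flows include [1] and, for $\alpha=0$, [5]. Wei, Mei, Zhang and Zhang [7] proved that (1) has two $C^\infty$ transonic trajectories, one in each direction.

The main theorem of Feng, Mei and Zhang [4, Theorem 1.2] concerns two transonic solutions on $[0,L]$ with the same $\alpha$, with dopings $b_1,b_2$, and with $E_i(0)<\alpha$. It states that

$$
\|n_1-n_2\|_{C^1[0,L]}+\|E_1-E_2\|_{C^2[0,L]}\le C\delta_0, \tag{2}
$$

where $\delta_0=|b_1-b_2|+|n_1(0)-n_2(0)|+|E_1(0)-E_2(0)|$. The boundary value version [4, Theorem 1.3], whose proof is omitted there, has $|n_1(L)-n_2(L)|$ in place of the last term.

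The constant is written $C(L)$ in [4]. In the proof it also depends on the doping and on the exit density $n(L)$; see [4, Lemma 2.4]. Section 3 shows that neither dependence can be removed in general.

The proof in [4] consists of six lemmas and is built on the quotient

$$W=\frac{E-\alpha J/n}{n-J},$$

regarded as a function of $n$ and $b$. For $\alpha=0$ it uses a first integral and a Taylor expansion, as does the smoothness proof in [2, Lemma 1.1]. For $\alpha>0$ it takes the smoothness of $W$ in $n$ from the manifold analysis of [7]. It then obtains Lipschitz continuity in $b$ by a second singularity analysis, applied to a difference quotient. Related local analysis is used for sonic boundary data in [3].

I know of no later proof of (2). A standard alternative would be to rescale $x$ so that the sonic point becomes a saddle, as for the folded singularities of [6]. That approach leaves the singular analysis to the smooth invariant manifold theorem with parameters.

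### The result

Fix $L,M,\varepsilon>0$. Call a transonic solution on $[0,\ell]$ *admissible* if

$$
\ell\le L,\qquad \alpha\le M,\qquad n(\ell)\le M,\qquad b\le J-2\varepsilon,
$$

and at least one of the conditions $E(0)\le\alpha$ and $n(0)\le J-\varepsilon$ holds.

Any two transonic solutions are admissible for suitable $L,M,\varepsilon$, so this definition only records what the constant depends on. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $J,L,M,\varepsilon$.

**Theorem.** *Let $(n_i,E_i)$, $i=1,2$, be admissible solutions with parameters $(b_i,\alpha_i)$, and let $I$ be the intersection of their intervals. Put*

$$
d=|b_1-b_2|+|\alpha_1-\alpha_2|,\qquad \Delta(x)=d+|n_1(x)-n_2(x)|+|E_1(x)-E_2(x)|.
$$

*Then, for every $y\in I$,*

$$
\|n_1-n_2\|_{C^1(I)}+\|E_1-E_2\|_{C^2(I)}\le C\Delta(y). \tag{3}
$$

*If $n_1(y),n_2(y)\ge J$, then moreover $\Delta(y)\le C\big(d+|n_1(y)-n_2(y)|\big)$.*

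Take $\alpha_1=\alpha_2$ and $I=[0,L]$. Then $y=0$ gives (2), and $y=L$ gives the boundary value version. No smallness of $\delta_0$ is assumed.

### What is new

The main contribution is the proof. Dilation about $n=J$ turns the density at which $W$ is evaluated into one more parameter of a scalar equation. One comparison then gives Lipschitz continuity in $n$, $b$ and $\alpha$ together. It replaces the regularity theory of [7], the difference quotient analysis, and the separate case $\alpha=0$. We never compute $n'(x_0)$ or assume that it is nonzero.

The statement also gains a little. The relaxation time may vary, up to and including $\tau=\infty$. The condition $E(0)<\alpha$ is optional. The boundary value estimate needs only the exit density.

The quotient $W$ and the final use of Gronwall's inequality come from [4]. The lemma below is a standard barrier argument, and the dilation is the substitution familiar from Hadamard's lemma. No result of the cited papers is used. The separate theorems of [4] on transonic shocks are not considered here.

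## 2. Proof of the theorem

**Lemma.** *Let $w$ be bounded and differentiable on $(0,1]$, and let $K\in\mathbb R$. If $(tw)'\le K$ wherever $w>K$, then $w\le K$. The same holds with all three inequalities reversed.*

*Proof.* The function $\varphi=t(w-K)$ extends continuously by $\varphi(0)=0$, and $\varphi'\le0$ wherever $\varphi>0$. If $\varphi(t_1)>0$, then $\varphi$ is nonincreasing from its last zero before $t_1$ up to $t_1$, which is absurd. For the reversed statement use $-w$ and $-K$. ∎

Put

$$\kappa(s)=\frac{s+J}{s^3},\qquad h(s)=(s-J)\kappa(s),\qquad F=E-\frac{\alpha J}{n}.$$

Then (1) reads

$$
h(n)\,n'=F,\qquad F'=n-b+\frac{\alpha J}{n^2}\,n'. \tag{4}
$$

In particular $E(x_0)=\alpha$.

### Step 1. The density is a coordinate on $U=\{x:n(x)>J-\varepsilon\}$

Consider one admissible solution. For $x>x_0$ we have $E'>0$, so $E>\alpha\ge\alpha J/n$, and hence $n'>0$.

For $x<x_0$ we use the energy

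$$
H=\frac12\Big(\frac{\alpha J}{b}-E\Big)^2-\int_b^n(s-b)h(s)\,ds,\qquad H'=-\frac{\alpha J(n-b)^2}{bn}\le0 .
$$

Suppose that $n'(x)=0$ and $b<n(x)<J$. Then $E(x)=\alpha J/n(x)$ lies in $[\alpha,\alpha J/b]$, so the first term of $H$ is no larger at $x$ than at $x_0$. Since $(s-b)h(s)<0$ on $(b,J)$, it follows that $H(x)<H(x_0)$. This contradicts $H'\le0$.

Thus $n'$ has a fixed nonzero sign on each component of $U\cap[0,x_0)$. This sign is positive. Indeed, either $n=J-\varepsilon$ at the left end of the component, or the component contains $0$. In the second case admissibility gives $E(0)\le\alpha$, so $F(0)\le0$ and $n'(0)\ge0$. Every component therefore extends to $x_0$.

Hence **$U$ is an interval and $n'>0$ on $U\setminus\{x_0\}$.** In particular $n\le n(\ell)\le M$. Integrating the second equation of (1) from $x_0$ bounds $E$, and integrating the first then bounds $J^2/n$. So

$$
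c\le n\le M,\qquad |E|\le C. \tag{5}
$$

### Step 2. The comparison

On the interval $D=n(U)\subset(J-\varepsilon,M]$, define a continuous function $W$ by

$$
W(n(x))=\kappa(n(x))\,n'(x),\qquad\text{so that}\qquad F=(n-J)W(n)\ \text{ on }U. \tag{6}
$$

For $s\ne J$, Step 1 shows that $W(s)$ is positive and differentiable. Dividing the second equation of (4) by $n'$ gives

$$
\frac{d}{ds}\big[(s-J)W\big]=g(s,W),\qquad g(s,w):=\frac{\alpha J}{s^2}+\frac{(s-b)\kappa(s)}{w}. \tag{7}
$$

Since $s-b\ge\varepsilon$ on $D$, **the function $g$ is decreasing in $w>0$.**

Now dilate. For $\sigma\in D\setminus\{J\}$ put $s(t)=J+t(\sigma-J)$ and $w(t)=W(s(t))$. Then $w$ is continuous on $[0,1]$, and

$$
(tw)'=g(s(t),w)\quad(0<t\le1),\qquad w(1)=W(\sigma). \tag{8}
$$

The point $\sigma$ now enters the differential equation only as a parameter on the right side.

The two coefficients of $g$ are bounded above, and $(s-b)\kappa(s)\ge c^2$ for some $c>0$. So $g\ge c$ when $0<w<c$, and $g\le C$ when $w>C$ for $C$ large. The Lemma, with continuity at $J$, gives

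$$
c\le W\le C\quad\text{on }D. \tag{9}
$$

Next take two admissible solutions and any $\sigma_i\in D_i\setminus\{J\}$, possibly on opposite sides of $J$. Wherever $w_1>w_2$,

$$
\begin{aligned}
\big(t(w_1-w_2)\big)'&=g_1(s_1,w_1)-g_2(s_2,w_2)\\
&\le g_1(s_1,w_2)-g_2(s_2,w_2)\le C\big(|\sigma_1-\sigma_2|+d\big).
\end{aligned}
$$

The first inequality is the monotonicity of $g_1$. The second uses $w_2\ge c$ and $|s_1-s_2|\le|\sigma_1-\sigma_2|$. Apply the Lemma to $w_1-w_2$, set $t=1$, and exchange the indices. This yields

$$
|W_1(\sigma_1)-W_2(\sigma_2)|\le C\big(|\sigma_1-\sigma_2|+d\big). \tag{10}
$$

By continuity, (10) holds for all $\sigma_i\in D_i$.

### Step 3. Gronwall's inequality

We have $|n_i'|\le C$. On $U_i$ this follows from (6) and (9), and off $U_i$ from (4) and (5). We claim that

$$
|n_1'(x)-n_2'(x)|\le C\Delta(x)\qquad(x\in I). \tag{11}
$$

If $x\in U_1\cap U_2$, then $n_i'=W_i(n_i)/\kappa(n_i)$, and (11) follows from (9) and (10). Otherwise, say $n_1(x)\le J-\varepsilon$. Then $|h(n_1)|\ge c$, while (4) and (5) give

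$$
|h(n_1)(n_1'-n_2')|=\big|F_1-F_2-\big(h(n_1)-h(n_2)\big)n_2'\big|\le C\Delta .
$$

This proves (11).

Also $|E_1'-E_2'|\le\Delta$. So the Lipschitz function $\Delta$ satisfies $|\Delta'|\le C\Delta$ almost everywhere, and $\Delta(x)\le e^{CL}\Delta(y)$ for all $x,y\in I$. Together with (11) and $E_i''=n_i'$, this proves (3).

Finally, if $n_1(y),n_2(y)\ge J$, then (6) gives

$$E_i=\frac{\alpha_iJ}{n_i}+(n_i-J)W_i(n_i)\quad\text{at }y.$$

The last assertion of the theorem now follows from (9) and (10). ∎

The proof is complete. The remaining sections are complements.

## 3. The constant

For small perturbations, no bound on the perturbed solution has to be assumed.

**Corollary.** *Let $(n_1,E_1)$ be any transonic solution on $[0,L]$. There are $\delta_*,C>0$, depending only on this solution and its parameters, such that (3) holds for every transonic solution $(n_2,E_2)$ on $[0,L]$ with $\Delta(0)\le\delta_*$.*

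*Proof.* Choose $\varepsilon$ with $b_1<J-2\varepsilon$ and $n_1(0)<J-\varepsilon$, and put $M=n_1(L)+\alpha_1+1$. For small $\delta_*$, the second solution meets every condition of admissibility except perhaps $n_2(L)\le M$. If that condition fails, restrict the solution to $[0,\ell]$, where $n_2(\ell)=M$. The theorem then gives $1\le n_2(\ell)-n_1(\ell)\le C\delta_*$, which is false for small $\delta_*$. ∎

We next show that the constant in (2) cannot depend on $J,\alpha,L$ alone. Let $\alpha=0$. For $s>b$, equation (7) has the smooth positive solution

$$
W_b(s)=\Big(2\int_0^1t\,(s_t-b)\kappa(s_t)\,dt\Big)^{1/2},\qquad s_t=J+t(s-J).
$$

Let $N_b$ solve $N_b'=W_b(N_b)/\kappa(N_b)$ with $N_b(0)=J$. For small $\xi>0$, the pair $n(x)=N_b(x-\xi)$, $E=(n-J)W_b(n)$ is a transonic solution with sonic point $\xi$ and $E(0)<0$.

**Dependence on the exit density.** Fix $b$. As $s\to\infty$ we have $W_b(s)/\kappa(s)\sim\sqrt2\,s^{3/2}$, so $N_b$ and $N_b'$ tend to infinity at a finite $X>0$. Choose $0<a<X$ with $N_b$ defined on $[-a,X)$, and put $L=X+a/2$.

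Compare two translates with sonic points $\xi,\tilde\xi\in(a/2,a)$. For them $\delta_0=O(|\xi-\tilde\xi|)$ uniformly. If (2) held with a uniform constant, letting $\tilde\xi\to\xi$ would bound $N_b'(L-\xi)$ independently of $\xi$. This fails as $\xi\downarrow a/2$.

**Dependence on $J-b$.** The function $W_b/\kappa$ is bounded on $[J,2J]$ uniformly in $b$. So for a fixed small $L$, all the solutions above with $\xi<L$ satisfy $n(L)\le2J$. Also $N_b'(0)=J\sqrt{(J-b)/2}$.

Take $b_1=J-\eta$, $b_2=J-4\eta$, and a common sonic point $\xi$ so small that $\delta_0\le4\eta$. Then $|n_1'(\xi)-n_2'(\xi)|=J\sqrt{\eta/2}$, which is not $O(\delta_0)$ as $\eta\to0$.

## 4. Variants

The following three extensions are mentioned without proof in [4]. The same argument gives precise versions of them.

### Higher derivatives

**Proposition.** *Transonic solutions are $C^\infty$. For each $m\ge1$, estimate (3) holds in $C^m\times C^{m+1}$, with a constant that also depends on $m$.*

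*Proof.* We show by induction on $j$ that $W\in C^j(D)$, and that $W^{(j)}$ is uniformly bounded and satisfies (10). Step 2 is the case $j=0$.

Let $j\ge1$. By (7), $W$ is smooth away from $J$. There $V=W^{(j)}$ is uniformly bounded, by (10) for $W^{(j-1)}$ with the two solutions equal. Differentiating (7) $j$ times gives

$$
\frac{d}{ds}\big[(s-J)V\big]=q-pV,\qquad p=j+\frac{(s-b)\kappa(s)}{W^2}>0,
$$

where $q$ is a smooth function of $s,b,\alpha,W,\dots,W^{(j-1)}$ for $s,W>0$. By (9) and induction, $p$ and $q$, as functions of $s$, satisfy (10).

The right side is decreasing in $V$, and $V$ is bounded. So the comparison of Step 2 gives (10) for $V$ at all $\sigma_i\ne J$. In particular $V$ has a two-sided limit at $J$. By the mean value theorem $W^{(j-1)}\in C^1(D)$, which completes the induction.

On $U$ we have $n'=W(n)/\kappa(n)$. So $n$ is smooth there, and $n^{(m)}$ is a smooth function of $n,W(n),\dots,W^{(m-1)}(n)$. Away from $x_0$ the system is regular, so $n$ is smooth everywhere. Differentiating $h(n)n'=F$ expresses $h(n)n^{(m)}$ as a smooth function of $b,\alpha,E,n,\dots,n^{(m-1)}$.

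By induction on $m$, the two cases of Step 3 now give $|n_i^{(m)}|\le C_m$ and $|n_1^{(m)}-n_2^{(m)}|\le C_m\Delta$. Finally, $E_i^{(m+1)}=n_i^{(m)}$. ∎

### Subsonic-to-supersonic flows

Suppose instead that $n>J$ before $x_0$ and $n<J$ after it. The theorem holds if admissibility is taken to mean that $\ell\le L$, $\alpha\le M$, $n(0)\le M$, $b\le J-2\varepsilon$, and $U$ is an interval. The last condition says that the flow does not return towards the sonic line.

Indeed, at a critical point $x\ne x_0$ of $n$ in $U$, (4) gives $h(n)n''=n-b>0$. So every such point is a strict local minimum of $|n-J|$. If one existed, $|n-J|$ would have an interior maximum between it and $x_0$, which is impossible. Thus $n'<0$ on $U\setminus\{x_0\}$, and (5) follows as before.

Away from $J$, the function $-W$ is positive and solves (7) with $-\alpha$ in place of $\alpha$. The new $g$ is still decreasing in $w$, and still satisfies $g\ge c$ for $0<w<c$ if $c$ is small. Steps 2 and 3 therefore apply.

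### Isentropic pressure

Replace $n+J^2/n$ in (1) by $Tn^\gamma+J^2/n$, with $T>0$ and $\gamma\ge1$. The sonic density is $n_s=(J^2/(\gamma T))^{1/(\gamma+1)}$, and (4) holds with

$$
h(s)=\frac{\gamma Ts^{\gamma+1}-J^2}{s^3}=(s-n_s)\kappa(s),
$$

where $\kappa$ is smooth and positive. No other property of $\kappa$ was used in Section 2. The theorem and its proof therefore hold with $n_s$ in place of $J$ wherever $J$ denotes the sonic density, and with $\alpha J/n_s$ in place of $\alpha$ wherever $\alpha$ denotes the sonic value of $E$.
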